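\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Flux}{\mathrm{Flux}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Flux groups of locally conformal symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Ono's solution of the flux conjecture, the flux group of a closed symplectic manifold is discrete. We show that the same statement for locally conformal symplectic (LCS) manifolds is false in every dimension $2n \geq 4$. Using the twisted product of Chantraine and Sackel, we first describe the closure of the Hamiltonian group in terms of the flux group. Compact quotients of twisted products then realise, as a flux group, every finitely generated spanning subgroup of $\R^k$ of rank at least two. On some of these manifolds the Hamiltonian group is a proper $C^\infty$-dense subgroup of $\Symp_0$, and the Hofer norm is unbounded on every $C^\infty$-neighbourhood of the identity. Finally, any closed LCS manifold of dimension at least four can be modified inside a ball so that its flux group contains a copy of any prescribed finitely generated subring of $\R$. The finite generation of the ring cannot be dropped.
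\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

Locally conformal symplectic (LCS) geometry is symplectic geometry with coefficients in a flat line bundle. Its local theory is the usual one, and it is natural to ask which global theorems on the Hamiltonian group survive. This paper answers that question for the flux conjecture. The background for the following definitions is collected in Section \ref{sec:flux}.

\begin{dfn}\label{dfn:LCS}
An \textbf{LCS manifold} is a manifold $M$ with a flat oriented line bundle $(E,\nabla)$ and a non-degenerate form $\omega \in \Omega^2(M;E)$ such that $d_\nabla\omega=0$. It is \textbf{exact} if $[\omega]=0$ in $H^2(M;E)$. An isotopy $\phi_t$, $t\in[0,1]$, starting at the identity and generated by vector fields $X_t$, is
\begin{itemize}
\item \textbf{symplectic} if each form $\iota_{X_t}\omega$ is $d_\nabla$-closed,
\item \textbf{Hamiltonian} if $\iota_{X_t}\omega=-\nabla H_t$ for a smooth family of sections $H_t$ of $E$.
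\end{itemize}
The endpoints of such isotopies form the groups $\Symp_0(M)$ and $\Ham(M)$ respectively.
\end{dfn}

\begin{dfn}
The \textbf{flux} of a symplectic isotopy is
$$\Flux(\phi_t):=\int_0^1[\iota_{X_t}\omega]\,dt\ \in H^1(M;E).$$
The \textbf{flux group} $\Gamma_\omega\leq H^1(M;E)$ consists of the fluxes of the symplectic isotopies with $\phi_1=\Id$.
\end{dfn}

\begin{rem}
An isotopy consists of LCS automorphisms if and only if $d_\nabla\iota_{X_t}\omega=c_t\,\omega$ for some constants $c_t$; see \cite[Section 4]{CS}. If $M$ is not exact then $c_t=0$, so every such isotopy is symplectic. If $M$ is exact then $\Gamma_\omega=0$ by Lemma \ref{lem:flux}. The interesting case is therefore the non-exact one.
\end{rem}

When $E$ is trivial these are the classical notions. The flux conjecture, which goes back to Banyaga \cite{Ban78}, states that $\Gamma_\omega$ is discrete for every closed symplectic manifold. Equivalently, $\Ham(M)$ is $C^1$-closed in $\Symp_0(M)$. After partial results, notably those of Lalonde, McDuff and Polterovich \cite{LMP98,LMP99}, it was proved by Ono \cite{Ono}.

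The flux homomorphism of an LCS manifold was constructed by Haller and Rybicki \cite{HR99}, who extended much of Banyaga's theory to this setting. Flux groups can be non-zero for non-trivial $E$; see for instance the non-Hamiltonian circle actions on Inoue surfaces in \cite{Ist}. The question of their discreteness remained. In recent work of Tchuiaga and Balibuno \cite{TB}, discreteness appears both in a quoted statement (their Theorem 3.1) and as a hypothesis for later results (their Definition 3.3). We know of no proof or counterexample in the literature. We shall see that discreteness fails, so that this hypothesis is a real restriction.

In the symplectic theory, the link between the flux group and the topology of $\Ham(M)$ comes from graphs in $M\times M$. The product of two LCS manifolds carries no natural LCS form, but Chantraine and Sackel \cite{CS} showed that the two forms can be added on a cover $M_1\boxplus M_2$ on which their scaling factors agree. We use this twisted product twice. The first use shows that the two formulations of the conjecture remain equivalent.

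\begin{thm}\label{thm:closure}
Let $M$ be a closed non-exact LCS manifold. Then:
\begin{enumerate}
\item $\Symp_0(M)$ is $C^1$-open in the group of all LCS automorphisms.
\item The closure of $\Ham(M)$ in $\Symp_0(M)$ is the same in the $C^1$ and $C^\infty$ topologies. It consists of the endpoints of the symplectic isotopies whose flux lies in the closure $\overline{\Gamma_\omega}$.
\item $\Ham(M)$ is closed in $\Symp_0(M)$ if and only if $\Gamma_\omega$ is discrete.
\end{enumerate}
\end{thm}

The second use is to build counterexamples. We add two forms with the same scaling factor, and divide by a lattice which mixes the two factors. To state the result, let $N_k$ be the mapping torus of the automorphism $A^{\oplus k}$ of $T^{2k}$, where $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. As in Shelukhin's definition for contact manifolds \cite{She}, we fix a positive section $r$ of $E$ and define the \textbf{Hofer norm} of $\phi\in\Ham(M)$ by
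$$\|\phi\|:=\inf\int_0^1\max_M|H_t/r|\,dt,$$
the infimum being over all Hamiltonians generating $\phi$. Another choice of $r$ changes it by a bounded factor.

\begin{thm}\label{thm:explicit}
Let $\Gamma\leq\R^k$ be a finitely generated subgroup of rank $m\geq2$ which spans $\R^k$. Then the closed manifold
$$M=N_k\times T^m\times S^{m-1},$$
of dimension $2k+2m$, has a non-exact LCS structure with the following properties:
\begin{enumerate}
\item There is a linear isomorphism $H^1(M;E)\cong\R^k$ taking $\Gamma_\omega$ onto $\Gamma$.
\item If $\Gamma$ is dense, then $\Ham(M)$ is a proper $C^\infty$-dense subgroup of $\Symp_0(M)$.
\item If $\Gamma$ is not discrete, then there are $\phi_i\in\Ham(M)$ with $\phi_i\to\Id$ in the $C^\infty$ topology and $\|\phi_i\|\to\infty$.
\end{enumerate}
\end{thm}

Taking $k=1$ gives counterexamples in every dimension $2n\geq6$. The smallest is written out in Example \ref{ex:six}. A surgery construction reaches dimension four, and gives much larger flux groups.

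\begin{thm}\label{thm:rings}
Let $R\subset\R$ be a finitely generated subring, and let $X_0$ be a closed LCS manifold of dimension $2n\geq4$ (for example a symplectic manifold).
\begin{enumerate}
\item One can modify $X_0$ inside any given ball to obtain a closed LCS manifold $M$ with a non-zero class $\sigma\in H^1(M;E)$ such that $R\sigma\subset\Gamma_\omega$.
\item Conversely, for every closed LCS manifold $M$ and every non-zero $\sigma\in H^1(M;E)$, the group $\{c\in\R\mid c\sigma\in\Gamma_\omega\}$ is contained in a finitely generated subring of $\R$.
\end{enumerate}
\end{thm}

Thus a line in $H^1(M;E)$ can meet the flux group in a group containing $\Z[\frac12]$ or $\Z[\pi]$, but never in one containing $\mathbb{Q}$. This settles the flux conjecture for LCS manifolds in all dimensions.

\begin{cor}
Every closed LCS surface has discrete flux group. In each dimension $2n\geq4$ there is a closed non-exact LCS manifold whose flux group is non-discrete and of infinite rank, and for which $\Ham(M)$ is not $C^\infty$-closed in $\Symp_0(M)$.
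\end{cor}

\begin{proof}
Let $M$ be a closed surface. If $(E,\nabla)$ is trivial, we are in the symplectic case. Otherwise $H^2(M;E)$ is dual to $H^0(M;E^*)=0$, so $M$ is exact and $\Gamma_\omega=0$. For $n\geq2$, apply Theorem \ref{thm:rings} with $R=\Z[\pi]$. The flux group then has infinite rank, so it is not discrete. As it is non-zero, $M$ is not exact, and Theorem \ref{thm:closure} applies.
\end{proof}

\begin{rem}
Theorem \ref{thm:rings}(1) gives a lower bound for the flux group, and we do not compute that group exactly. We also make no claim about the flux groups of locally conformally K\"ahler manifolds.
\end{rem}

\textbf{All LCS manifolds below are connected.} Our convention for Hamiltonian vector fields is $\iota_{X_H}\omega=-\nabla H$.

\section{Flat line bundles and flux}
\label{sec:flux}

The results of this section are essentially those of Haller and Rybicki \cite{HR99}, modelled on \cite{Ban78}. We include proofs, in a form suited to our computations. Throughout, $M$ is a closed LCS manifold.

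\subsection{Automorphic forms}

Let $\wh M\to M$ be the minimal cover on which $(E,\nabla)$ is trivial, and let $D$ be its deck group. After choosing a positive parallel section on $\wh M$, an $E$-valued form on $M$ is the same as a form $\alpha$ on $\wh M$ which is \textbf{automorphic}:
$$\gamma^*\alpha=\rho(\gamma)\,\alpha\qquad\text{for all }\gamma\in D.$$
Here $\rho\colon D\to\R^+$ is an injective homomorphism, whose image we call the \textbf{holonomy group}. In particular $D$ is abelian and finitely generated. The operator $d_\nabla$ becomes $d$, and $\omega$ becomes a symplectic form $\wh\omega$.

An isotopy $\phi_t$ of $M$ lifts to an isotopy $\wh\phi_t$ of $\wh M$ which starts at the identity and commutes with $D$. It is symplectic exactly when each $\wh\phi_t$ preserves $\wh\omega$. It is Hamiltonian exactly when $\wh\phi_t$ is generated by automorphic functions.

\begin{lemma}\label{lem:inj}
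The pull-back map $H^1(M;E)\to H^1(\wh M;\R)$ is injective.
\end{lemma}

\begin{proof}
We may assume that $D$ contains some $\gamma_0\neq1$. If $dh$ is automorphic, then $\gamma^*h=\rho(\gamma)h+c_\gamma$ for constants $c_\gamma$. Since $\rho(\gamma_0)\neq1$, adding a constant to $h$ makes $c_{\gamma_0}=0$. The relation $\gamma\gamma_0=\gamma_0\gamma$ then gives $c_\gamma=\rho(\gamma_0)c_\gamma$. Hence all $c_\gamma$ vanish and $h$ is automorphic.
\end{proof}

As $H^1(M;E)$ is finite dimensional, its elements are therefore determined by their periods on finitely many loops in $\wh M$.

\subsection{The flux homomorphism}

\begin{lemma}\label{lem:flux}
Let $\phi_t$ be a symplectic isotopy.
\begin{enumerate}
\item The period of $\Flux(\phi_t)$ on a loop $\ell$ in $\wh M$ is the $\wh\omega$-area of the cylinder $(t,s)\mapsto\wh\phi_t(\ell(s))$.
\item Flux is additive under pointwise composition, and invariant under homotopies of symplectic isotopies with fixed endpoint.
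\item If $\phi_1=\Id$, then $\wh\phi_1=\Id$.
\item The group $\Gamma_\omega$ is countable. It vanishes if $M$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The area is $\int_0^1\int_{\wh\phi_t\circ\ell}\iota_{X_t}\wh\omega\,dt$. Each form $\iota_{X_t}\wh\omega$ is closed, and $\wh\phi_t\circ\ell$ is homotopic to $\ell$.

(2) If $\psi_t$ is generated by $Y_t$, then $\phi_t\psi_t$ is generated by $X_t+(\phi_t)_*Y_t$, and $\wh\phi_t$ acts trivially on $H^1(\wh M;\R)$. Homotopy invariance follows from (1) and Stokes' theorem. In both cases we conclude by Lemma \ref{lem:inj}.

(3) The map $\wh\phi_1$ is a deck transformation preserving $\wh\omega$, and $\rho$ is injective.

(4) By (1) and (3), the periods of the elements of $\Gamma_\omega$ lie in $\langle\wh\omega,H_2(\wh M;\Z)\rangle$. This group is countable, and is zero if $M$ is exact.
\end{proof}

Choose a linear map $a\mapsto\alpha_a$ assigning to each class $a\in H^1(M;E)$ a closed representative. Let $\chi_a$ be the time-one map of the vector field $Y_a$ with $\iota_{Y_a}\omega=\alpha_a$. It depends smoothly on $a$, and $\chi_0=\Id$. If $a(t)$ is a smooth path with $a(0)=0$, then $\chi_{a(t)}$ is a symplectic isotopy. Its flux is $a(1)$, since it is homotopic to the flow $\chi_{ta(1)}$.

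\begin{prop}\label{prop:kernel}
Flux induces a surjective homomorphism
$$\Symp_0(M)\longrightarrow H^1(M;E)/\Gamma_\omega$$
whose kernel is $\Ham(M)$.
\end{prop}

\begin{proof}
The homomorphism is well defined by Lemma \ref{lem:flux}(2), and the maps $\chi_a$ show that it is onto. Its kernel clearly contains $\Ham(M)$. Conversely, let $\phi$ be in the kernel. After composing with a loop, we have a symplectic isotopy $\phi_t$ ending at $\phi$ with zero flux. Let $a(t)$ be the flux of its restriction to $[0,t]$. Then $\chi_{-a(t)}\circ\phi_t$ also ends at $\phi$, and has zero flux on every interval $[0,t]$. Differentiating in $t$, we see that this isotopy is Hamiltonian.
\end{proof}

\section{Twisted products and the Hamiltonian group}
\label{sec:product}

\subsection{The twisted product}

We need the construction of \cite{CS} in a slightly more flexible form, in which the individual factors are not required to have good quotients.

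\begin{prop}\label{prop:product}
For $i=1,2$, let $(P_i,\omega_i)$ be a connected symplectic manifold, and let $G_i$ be a group of diffeomorphisms with $g^*\omega_i=\rho_i(g)\omega_i$ for a homomorphism $\rho_i\colon G_i\to\R^+$. Set
$$G_{12}:=\{(g_1,g_2)\in G_1\times G_2\mid\rho_1(g_1)=\rho_2(g_2)\},$$
and let $\rho\colon G_{12}\to\R^+$ be the common value. If $\Pi\leq G_{12}$ acts freely and properly discontinuously on $P_1\times P_2$, then $\omega_1\oplus\omega_2$ defines an LCS structure on $(P_1\times P_2)/\Pi$ with holonomy group $\rho(\Pi)$.
\end{prop}

\begin{proof}
Each $g\in G_{12}$ multiplies $\omega_1\oplus\omega_2$ by $\rho(g)$. The sum therefore descends to a closed non-degenerate form with values in the flat bundle $(P_1\times P_2\times\R)/\Pi$, where $g$ acts on $\R$ by multiplication by $\rho(g)$.
\end{proof}

The twisted product $M_1\boxpl\!\!\!\!\phantom{.}$%
\end{document}
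```

I need to restart the listing from Section 3, because the last line above was corrupted. The complete paper follows.

```latex
\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\Flux}{\mathrm{Flux}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Flux groups of locally conformal symplectic manifolds}

\begin{document}

\begin{abstract}
By Ono's solution of the flux conjecture, the flux group of a closed symplectic manifold is discrete. We show that the same statement for locally conformal symplectic (LCS) manifolds is false in every dimension $2n \geq 4$. Using the twisted product of Chantraine and Sackel, we first describe the closure of the Hamiltonian group in terms of the flux group. Compact quotients of twisted products then realise, as a flux group, every finitely generated spanning subgroup of $\R^k$ of rank at least two. On some of these manifolds the Hamiltonian group is a proper $C^\infty$-dense subgroup of $\Symp_0$, and the Hofer norm is unbounded on every $C^\infty$-neighbourhood of the identity. Finally, any closed LCS manifold of dimension at least four can be modified inside a ball so that its flux group contains a copy of any prescribed finitely generated subring of $\R$. The finite generation of the ring cannot be dropped.
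\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:intro}

Locally conformal symplectic (LCS) geometry is symplectic geometry with coefficients in a flat line bundle. Its local theory is the usual one, and it is natural to ask which global theorems on the Hamiltonian group survive. This paper answers that question for the flux conjecture. The background for the following definitions is collected in Section \ref{sec:flux}.

\begin{dfn}\label{dfn:LCS}
An \textbf{LCS manifold} is a manifold $M$ with a flat oriented line bundle $(E,\nabla)$ and a non-degenerate form $\omega \in \Omega^2(M;E)$ such that $d_\nabla\omega=0$. It is \textbf{exact} if $[\omega]=0$ in $H^2(M;E)$. An isotopy $\phi_t$, $t\in[0,1]$, starting at the identity and generated by vector fields $X_t$, is
\begin{itemize}
\item \textbf{symplectic} if each form $\iota_{X_t}\omega$ is $d_\nabla$-closed,
\item \textbf{Hamiltonian} if $\iota_{X_t}\omega=-\nabla H_t$ for a smooth family of sections $H_t$ of $E$.
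\end{itemize}
The endpoints of such isotopies form the groups $\Symp_0(M)$ and $\Ham(M)$ respectively.
\end{dfn}

\begin{dfn}
The \textbf{flux} of a symplectic isotopy is
$$\Flux(\phi_t):=\int_0^1[\iota_{X_t}\omega]\,dt\ \in H^1(M;E).$$
The \textbf{flux group} $\Gamma_\omega\leq H^1(M;E)$ consists of the fluxes of the symplectic isotopies with $\phi_1=\Id$.
\end{dfn}

\begin{rem}
An isotopy consists of LCS automorphisms if and only if $d_\nabla\iota_{X_t}\omega=c_t\,\omega$ for some constants $c_t$; see \cite[Section 4]{CS}. If $M$ is not exact then $c_t=0$, so every such isotopy is symplectic. If $M$ is exact then $\Gamma_\omega=0$ by Lemma \ref{lem:flux}. The interesting case is therefore the non-exact one.
\end{rem}

When $E$ is trivial these are the classical notions. The flux conjecture, which goes back to Banyaga \cite{Ban78}, states that $\Gamma_\omega$ is discrete for every closed symplectic manifold. Equivalently, $\Ham(M)$ is $C^1$-closed in $\Symp_0(M)$. After partial results, notably those of Lalonde, McDuff and Polterovich \cite{LMP98,LMP99}, it was proved by Ono \cite{Ono}.

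The flux homomorphism of an LCS manifold was constructed by Haller and Rybicki \cite{HR99}, who extended much of Banyaga's theory to this setting. Flux groups can be non-zero for non-trivial $E$; see for instance the non-Hamiltonian circle actions on Inoue surfaces in \cite{Ist}. The question of their discreteness remained. In recent work of Tchuiaga and Balibuno \cite{TB}, discreteness appears both in a quoted statement (their Theorem 3.1) and as a hypothesis for later results (their Definition 3.3). We know of no proof or counterexample in the literature. We shall see that discreteness fails, so that this hypothesis is a real restriction.

In the symplectic theory, the link between the flux group and the topology of $\Ham(M)$ comes from graphs in $M\times M$. The product of two LCS manifolds carries no natural LCS form, but Chantraine and Sackel \cite{CS} showed that the two forms can be added on a cover $M_1\boxplus M_2$ on which their scaling factors agree. We use this twisted product twice. The first use shows that the two formulations of the conjecture remain equivalent.

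\begin{thm}\label{thm:closure}
Let $M$ be a closed non-exact LCS manifold. Then:
\begin{enumerate}
\item $\Symp_0(M)$ is $C^1$-open in the group of all LCS automorphisms.
\item The closure of $\Ham(M)$ in $\Symp_0(M)$ is the same in the $C^1$ and $C^\infty$ topologies. It consists of the endpoints of the symplectic isotopies whose flux lies in the closure $\overline{\Gamma_\omega}$.
\item $\Ham(M)$ is closed in $\Symp_0(M)$ if and only if $\Gamma_\omega$ is discrete.
\end{enumerate}
\end{thm}

The second use is to build counterexamples. We add two forms with the same scaling factor, and divide by a lattice which mixes the two factors. To state the result, let $N_k$ be the mapping torus of the automorphism $A^{\oplus k}$ of $T^{2k}$, where $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. As in Shelukhin's definition for contact manifolds \cite{She}, we fix a positive section $r$ of $E$ and define the \textbf{Hofer norm} of $\phi\in\Ham(M)$ by
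$$\|\phi\|:=\inf\int_0^1\max_M|H_t/r|\,dt,$$
the infimum being over all Hamiltonians generating $\phi$. Another choice of $r$ changes it by a bounded factor.

\begin{thm}\label{thm:explicit}
Let $\Gamma\leq\R^k$ be a finitely generated subgroup of rank $m\geq2$ which spans $\R^k$. Then the closed manifold
$$M=N_k\times T^m\times S^{m-1},$$
of dimension $2k+2m$, has a non-exact LCS structure with the following properties:
\begin{enumerate}
\item There is a linear isomorphism $H^1(M;E)\cong\R^k$ taking $\Gamma_\omega$ onto $\Gamma$.
\item If $\Gamma$ is dense, then $\Ham(M)$ is a proper $C^\infty$-dense subgroup of $\Symp_0(M)$.
\item If $\Gamma$ is not discrete, then there are $\phi_i\in\Ham(M)$ with $\phi_i\to\Id$ in the $C^\infty$ topology and $\|\phi_i\|\to\infty$.
\end{enumerate}
\end{thm}

Taking $k=1$ gives counterexamples in every dimension $2n\geq6$. The smallest is written out in Example \ref{ex:six}. A surgery construction reaches dimension four, and gives much larger flux groups.

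\begin{thm}\label{thm:rings}
Let $R\subset\R$ be a finitely generated subring, and let $X_0$ be a closed LCS manifold of dimension $2n\geq4$ (for example a symplectic manifold).
\begin{enumerate}
\item One can modify $X_0$ inside any given ball to obtain a closed LCS manifold $M$ with a non-zero class $\sigma\in H^1(M;E)$ such that $R\sigma\subset\Gamma_\omega$.
\item Conversely, for every closed LCS manifold $M$ and every non-zero $\sigma\in H^1(M;E)$, the group $\{c\in\R\mid c\sigma\in\Gamma_\omega\}$ is contained in a finitely generated subring of $\R$.
\end{enumerate}
\end{thm}

Thus a line in $H^1(M;E)$ can meet the flux group in a group containing $\Z[\frac12]$ or $\Z[\pi]$, but never in one containing $\mathbb{Q}$. This settles the flux conjecture for LCS manifolds in all dimensions.

\begin{cor}
Every closed LCS surface has discrete flux group. In each dimension $2n\geq4$ there is a closed non-exact LCS manifold whose flux group is non-discrete and of infinite rank, and for which $\Ham(M)$ is not $C^\infty$-closed in $\Symp_0(M)$.
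\end{cor}

\begin{proof}
Let $M$ be a closed surface. If $(E,\nabla)$ is trivial, we are in the symplectic case. Otherwise $H^2(M;E)$ is dual to $H^0(M;E^*)=0$, so $M$ is exact and $\Gamma_\omega=0$. For $n\geq2$, apply Theorem \ref{thm:rings} with $R=\Z[\pi]$. The flux group then has infinite rank, so it is not discrete. As it is non-zero, $M$ is not exact, and Theorem \ref{thm:closure} applies.
\end{proof}

\begin{rem}
Theorem \ref{thm:rings}(1) gives a lower bound for the flux group, and we do not compute that group exactly. We also make no claim about the flux groups of locally conformally K\"ahler manifolds.
\end{rem}

\textbf{All LCS manifolds below are connected.} Our convention for Hamiltonian vector fields is $\iota_{X_H}\omega=-\nabla H$.

\section{Flat line bundles and flux}
\label{sec:flux}

The results of this section are essentially those of Haller and Rybicki \cite{HR99}, modelled on \cite{Ban78}. We include proofs, in a form suited to our computations. Throughout, $M$ is a closed LCS manifold.

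\subsection{Automorphic forms}

Let $\wh M\to M$ be the minimal cover on which $(E,\nabla)$ is trivial, and let $D$ be its deck group. After choosing a positive parallel section on $\wh M$, an $E$-valued form on $M$ is the same as a form $\alpha$ on $\wh M$ which is \textbf{automorphic}:
$$\gamma^*\alpha=\rho(\gamma)\,\alpha\qquad\text{for all }\gamma\in D.$$
Here $\rho\colon D\to\R^+$ is an injective homomorphism, whose image we call the \textbf{holonomy group}. In particular $D$ is abelian and finitely generated. The operator $d_\nabla$ becomes $d$, and $\omega$ becomes a symplectic form $\wh\omega$.

An isotopy $\phi_t$ of $M$ lifts to an isotopy $\wh\phi_t$ of $\wh M$ which starts at the identity and commutes with $D$. It is symplectic exactly when each $\wh\phi_t$ preserves $\wh\omega$. It is Hamiltonian exactly when $\wh\phi_t$ is generated by automorphic functions.

\begin{lemma}\label{lem:inj}
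The pull-back map $H^1(M;E)\to H^1(\wh M;\R)$ is injective.
\end{lemma}

\begin{proof}
We may assume that $D$ contains some $\gamma_0\neq1$. If $dh$ is automorphic, then $\gamma^*h=\rho(\gamma)h+c_\gamma$ for constants $c_\gamma$. Since $\rho(\gamma_0)\neq1$, adding a constant to $h$ makes $c_{\gamma_0}=0$. The relation $\gamma\gamma_0=\gamma_0\gamma$ then gives $c_\gamma=\rho(\gamma_0)c_\gamma$. Hence all $c_\gamma$ vanish and $h$ is automorphic.
\end{proof}

As $H^1(M;E)$ is finite dimensional, its elements are therefore determined by their periods on finitely many loops in $\wh M$.

\subsection{The flux homomorphism}

\begin{lemma}\label{lem:flux}
Let $\phi_t$ be a symplectic isotopy.
\begin{enumerate}
\item The period of $\Flux(\phi_t)$ on a loop $\ell$ in $\wh M$ is the $\wh\omega$-area of the cylinder $(t,s)\mapsto\wh\phi_t(\ell(s))$.
\item Flux is additive under pointwise composition, and invariant under homotopies of symplectic isotopies with fixed endpoint.
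\item If $\phi_1=\Id$, then $\wh\phi_1=\Id$.
\item The group $\Gamma_\omega$ is countable. It vanishes if $M$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The area is $\int_0^1\int_{\wh\phi_t\circ\ell}\iota_{X_t}\wh\omega\,dt$. Each form $\iota_{X_t}\wh\omega$ is closed, and $\wh\phi_t\circ\ell$ is homotopic to $\ell$.

(2) If $\psi_t$ is generated by $Y_t$, then $\phi_t\psi_t$ is generated by $X_t+(\phi_t)_*Y_t$, and $\wh\phi_t$ acts trivially on $H^1(\wh M;\R)$. Homotopy invariance follows from (1) and Stokes' theorem. In both cases we conclude by Lemma \ref{lem:inj}.

(3) The map $\wh\phi_1$ is a deck transformation preserving $\wh\omega$, and $\rho$ is injective.

(4) By (1) and (3), the periods of the elements of $\Gamma_\omega$ lie in $\langle\wh\omega,H_2(\wh M;\Z)\rangle$. This group is countable, and is zero if $M$ is exact.
\end{proof}

Choose a linear map $a\mapsto\beta_a$ assigning to each class $a\in H^1(M;E)$ a closed representative. Let $\chi_a$ be the time-one map of the vector field $Y_a$ with $\iota_{Y_a}\omega=\beta_a$. It depends smoothly on $a$, and $\chi_0=\Id$. If $a(t)$ is a smooth path with $a(0)=0$, then $\chi_{a(t)}$ is a symplectic isotopy. Its flux is $a(1)$, since it is homotopic to the flow $\chi_{ta(1)}$.

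\begin{prop}\label{prop:kernel}
Flux induces a surjective homomorphism
$$\Symp_0(M)\longrightarrow H^1(M;E)/\Gamma_\omega$$
whose kernel is $\Ham(M)$.
\end{prop}

\begin{proof}
The homomorphism is well defined by Lemma \ref{lem:flux}(2), and the maps $\chi_a$ show that it is onto. Its kernel clearly contains $\Ham(M)$. Conversely, let $\phi$ be in the kernel. After composing with a loop, we have a symplectic isotopy $\phi_t$ ending at $\phi$ with zero flux. Let $a(t)$ be the flux of its restriction to $[0,t]$. Then $\chi_{-a(t)}\circ\phi_t$ also ends at $\phi$, and has zero flux on every interval $[0,t]$. Differentiating in $t$, we see that this isotopy is Hamiltonian.
\end{proof}

\section{Twisted products and the Hamiltonian group}
\label{sec:product}

\subsection{The twisted product}

We need the construction of \cite{CS} in a slightly more flexible form, in which the individual factors are not required to have good quotients.

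\begin{prop}\label{prop:product}
For $i=1,2$, let $(P_i,\omega_i)$ be a connected symplectic manifold, and let $G_i$ be a group of diffeomorphisms with $g^*\omega_i=\rho_i(g)\omega_i$ for a homomorphism $\rho_i\colon G_i\to\R^+$. Set
$$G_{12}:=\{(g_1,g_2)\in G_1\times G_2\mid\rho_1(g_1)=\rho_2(g_2)\},$$
and let $\rho\colon G_{12}\to\R^+$ be the common value. If $\Pi\leq G_{12}$ acts freely and properly discontinuously on $P_1\times P_2$, then $\omega_1\oplus\omega_2$ defines an LCS structure on $(P_1\times P_2)/\Pi$ with holonomy group $\rho(\Pi)$.
\end{prop}

\begin{proof}
Each $g\in G_{12}$ multiplies $\omega_1\oplus\omega_2$ by $\rho(g)$. The sum therefore descends to a closed non-degenerate form with values in the flat bundle $(P_1\times P_2\times\R)/\Pi$, where $g$ acts on $\R$ by multiplication by $\rho(g)$.
\end{proof}

The twisted product of \cite{CS} is the case where the $P_i$ are trivialising covers of two LCS manifolds, with the sign of the second form reversed, the $G_i$ are the deck groups, and $\Pi=G_{12}$. In particular
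$$M\boxplus M=(\wh M\times\wh M)/D,$$
with $D$ acting diagonally and with the form $\wh\omega\oplus(-\wh\omega)$. The diagonal descends to a Lagrangian copy $\Delta$ of $M$, on which the flat bundle restricts to $E$. More generally, the graph of a $D$-equivariant diffeomorphism of $\wh M$ descends to a Lagrangian if and only if the diffeomorphism preserves $\wh\omega$.

\subsection{Graphs near the diagonal}

The twisted cotangent bundle $T^*M\otimes E$ is the quotient of $(T^*\wh M,-d\theta_{\mathrm{can}})$ by $D$, where $\gamma$ acts by its cotangent lift followed by fibrewise multiplication by $\rho(\gamma)$. Its sections are the automorphic $1$-forms, and a section is Lagrangian if and only if it is closed.

We use the Lagrangian neighbourhood theorem of \cite{LO,OS}: a closed Lagrangian $L$ of an LCS manifold has a neighbourhood which is LCS-symplectomorphic, by a map equal to the identity on $L$, to a neighbourhood of the zero section in $T^*L\otimes E|_L$. The following is then the LCS version of Weinstein's chart; compare \cite[Chapter 10]{MS} and \cite{HR00}.

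\begin{prop}\label{prop:chart}
Let $M$ be closed and non-exact. Every LCS automorphism $\phi$ which is sufficiently $C^1$-close to the identity is the endpoint of a symplectic isotopy with flux $[\alpha_\phi]$, where $\alpha_\phi$ is a closed form tending uniformly to $0$ as $\phi\to\Id$ in the $C^1$ topology.
\end{prop}

\begin{proof}
Apply the neighbourhood theorem to $\Delta\subset M\boxplus M$, using tubular neighbourhoods. Lifting the result, and rescaling the fibres if necessary, we obtain a $D$-equivariant symplectomorphism $\Psi$ from a neighbourhood of the diagonal in $\wh M\times\wh M$ to a neighbourhood of the zero section in $T^*\wh M$. It is the identity on $\wh M$.

Join the identity to $\phi$ by short geodesics, and lift this homotopy. We obtain an equivariant lift $\wh\phi$ close to the identity, with $\wh\phi^*\wh\omega=c\,\wh\omega$ for some $c>0$. By the homotopy formula, $(c-1)\wh\omega$ has an automorphic primitive. Since $M$ is not exact, $c=1$.

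The graph of $\wh\phi$ therefore descends to a Lagrangian which is $C^1$-close to $\Delta$. Under $\Psi$ it becomes the graph of a $C^1$-small closed automorphic form $\alpha_\phi$. The graphs of $t\alpha_\phi$, $t\in[0,1]$, are also Lagrangian and $C^1$-close to the zero section. They correspond to graphs of equivariant symplectomorphisms $\wh\phi_t$, which form a symplectic isotopy ending at $\phi$.

For a loop $\ell$ in $\wh M$, consider the cylinder $(t,s)\mapsto(\ell(s),\wh\phi_t(\ell(s)))$. By Lemma \ref{lem:flux}(1), its area is $-\langle\Flux(\phi_t),\ell\rangle$. Its image under $\Psi$ starts on the zero section, and ends on the graph of $\alpha_\phi$ over a loop homotopic to $\ell$. By Stokes' theorem the area is also $-\int_\ell\alpha_\phi$. Lemma \ref{lem:inj} gives $\Flux(\phi_t)=[\alpha_\phi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
(1) This is immediate from Proposition \ref{prop:chart}.

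(2) Let $\phi$ be the endpoint of a symplectic isotopy with flux $a$. Suppose that $\phi_i\in\Ham(M)$ converge to $\phi$ in the $C^1$ topology. By Proposition \ref{prop:chart}, $\phi^{-1}\phi_i$ is the endpoint of an isotopy with flux $a_i\to0$. By Proposition \ref{prop:kernel}, $a+a_i\in\Gamma_\omega$, so $a\in\overline{\Gamma_\omega}$.

Conversely, suppose that $b_i\in\Gamma_\omega$ converge to $a$. The maps $\chi_{b_i-a}\circ\phi$ are Hamiltonian by Proposition \ref{prop:kernel}, and converge to $\phi$ in the $C^\infty$ topology.

(3) By (2) and Proposition \ref{prop:kernel}, $\Ham(M)$ is closed if and only if $\Gamma_\omega$ is closed. A countable subgroup of a finite dimensional real vector space is closed if and only if it is discrete.
\end{proof}

\section{Compact quotients of twisted products}
\label{sec:quotients}

\subsection{The construction}

Let $\lambda=(3+\sqrt5)/2$. Choose linear coordinates $(x,y)$ on $\R^2$ in which $A(x,y)=(\lambda x,\lambda^{-1}y)$, and write $\Lambda_0$ for the lattice $\Z^2$ in these coordinates. Fix $k\geq1$, $m\geq\max(k,2)$ and a lattice $L\subset\R^k\times\R^{m-k}$.

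We use coordinates $x,y,u,p\in\R^k$ and $v,q\in\R^{m-k}$. The two factors are
\begin{align*}
P_1&=\{(x,u)\}, & \omega_1&=\sum_i du_i\wedge dx_i,\\
P_2&=\{(y,v,p,q)\mid(p,q)\neq0\}, & \omega_2&=\sum_i dp_i\wedge dy_i+\sum_j dq_j\wedge dv_j.
\end{align*}
The maps
$$g_1(x,u)=(\lambda x,u),\qquad g_2(y,v,p,q)=(\lambda^{-1}y,v,\lambda^2p,\lambda q)$$
both multiply the symplectic form by $\lambda$. Let $G_1$ be generated by $g_1$ and the translations in $(x,u)$, and let $G_2$ be generated by $g_2$ and the translations in $(y,v)$. Then $G_{12}$ contains $g=(g_1,g_2)$ and the lattice of translations
$$\Lambda:=\Lambda_0^k\times L,$$
where the $i$-th copy of $\Lambda_0$ acts on $(x_i,y_i)$ and $L$ acts on $(u,v)$. The element $g$ normalises $\Lambda$, acting by $A^{\oplus k}$ on $\Lambda_0^k$ and trivially on $L$. Put $\Pi=\Lambda\rtimes\langle g\rangle$.

Define $r>0$ by requiring that $(p/r^2,q/r)$ be a unit vector. This identifies $\R^m\setminus0$ with $\R^+\times S^{m-1}$, and $g$ acts by $r\mapsto\lambda r$, trivially on the sphere. Hence $\Pi$ acts freely and properly discontinuously, and Proposition \ref{prop:product} gives a closed LCS manifold
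$$M_L:=(P_1\times P_2)/\Pi\cong N_k\times T^m\times S^{m-1}.$$
Its minimal trivialising cover is
$$\wh M_L=T^{2k}\times T^m\times(\R^m\setminus0),$$
with deck group $\langle g\rangle$, and $r$ is a positive section of $E$.

The form $\omega_2$ has the $\Lambda$-invariant primitive $p\cdot dy+q\cdot dv$. So $[\wh\omega]$ is the pull-back of the non-zero class $[\omega_1]$ on $T^{2k}\times T^m$, and $M_L$ is not exact.

\begin{rem}
Non-exact LCS forms on $N_1\times S^1$ appear in Banyaga's paper \cite{Ban07}. The new feature here is the lattice $L$, which may be irrational with respect to the splitting into $P_1$ and $P_2$.
\end{rem}

\subsection{The flux group}

The translations $\tau_{(u_0,v_0)}$ in the variables $(u,v)$ commute with $\Pi$. They define an action of $T^m=\R^m/L$ on $M_L$. The generator $X$ of $\tau_{(tu_0,tv_0)}$ satisfies
\begin{equation}\label{eq:generator}
\iota_X\wh\omega=u_0\cdot dx-d(v_0\cdot q).
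\end{equation}
The forms $dx_i$ and the functions $q_j$ are automorphic. This isotopy is therefore symplectic with flux $u_0\cdot[dx]$, and it is Hamiltonian when $u_0=0$.

Given a symplectic loop $\phi_t$ of $M_L$, its lift $\wh\phi_t$ is a loop by Lemma \ref{lem:flux}(3). Project one of the orbits of the lift to $T^{2k}\times T^m$. The resulting class in $H_1(T^{2k}\times T^m;\Z)=\Lambda$ does not depend on the orbit, and we call it the \textbf{orbit class}.

\begin{prop}\label{prop:fluxL}
The classes $[dx_1],\dots,[dx_k]$ form a basis of $H^1(M_L;E)$. The orbit class of a symplectic loop is an element $(u_0,v_0)$ of $L$, and the flux of the loop is $u_0\cdot[dx]$. Consequently $\Gamma_\omega$ is the projection of $L$ to $\R^k$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:inj}, $H^1(M_L;E)$ injects into the $\lambda$-eigenspace of $g^*$ on $H^1(\wh M_L;\R)$. The classes $[dy_i]$ have eigenvalue $\lambda^{-1}$, and $g$ acts trivially on the cohomology of $T^m\times(\R^m\setminus0)$. So this eigenspace has the basis $[dx_i]$, and these classes come from $M_L$.

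Let $c$ be the orbit class of a loop $\phi_t$. Since $\wh\phi_t$ commutes with $g$, the class $c$ is fixed by $g$. As $A$ fixes no non-zero vector, $c=(u_0,v_0)\in L$.

Let $\ell$ be a loop in $\wh M_L$ whose projection to $T^{2k}\times T^m$ has class $b\in\Lambda$. The torus swept out by $\ell$ projects to a torus of homology class $c\wedge b$. Its area is therefore $\omega_1(c,b)=\int_\ell u_0\cdot dx$. By Lemmas \ref{lem:flux}(1) and \ref{lem:inj}, the flux is $u_0\cdot[dx]$. Finally, every element of $L$ is the orbit class of a loop of translations.
\end{proof}

\subsection{The Hofer norm}

We use Hofer's energy--capacity inequality \cite{Hof}: if the time-one map of a compactly supported Hamiltonian $K_t$ on $\R^{2n}$ displaces a symplectically embedded ball of radius $R$, then
$$\int_0^1(\max K_t-\min K_t)\,dt\geq\pi R^2.$$
The cut-off in the next proof is a trick of Usher \cite{Ush}, applied to contact manifolds in \cite{She}.

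\begin{prop}\label{prop:hofer}
Suppose that the projection $L\to\R^k$ is injective. Then for all $v_0\in\R^{m-k}$,
$$\frac{|v_0|}{12\sqrt m}\leq\|\tau_{(0,v_0)}\|\leq|v_0|.$$
\end{prop}

\begin{proof}
The upper bound follows from \eqref{eq:generator} and $|q|\leq r$. For the lower bound, assume that $v_0\neq0$. Let $H_t$ generate a Hamiltonian isotopy $\phi_t$ ending at $\tau_{(0,v_0)}$, and put $h=\int_0^1\max|H_t/r|\,dt$.

The loop $\tau_{(0,-tv_0)}\circ\phi_t$ has zero flux. By Proposition \ref{prop:fluxL} and the hypothesis, its orbit class vanishes. So the lift $\wt\phi_t$ of $\phi_t$ to the open subset $P_1\times P_2$ of $\R^{2k+2m}$ ends at the translation of $v$ by $v_0$.

Rotate the coordinates $v$ and $q$ simultaneously so that $v_0$ lies on the positive first axis. Let $B$ be the box in which each of the coordinates $x_i,y_i,v_j$ lies in $[0,|v_0|/2]$, and each of $u_i,p_i,q_j$ lies in $[1,2]$. It is a product of rectangles of area $|v_0|/2$, so it contains a symplectic ball of radius $R$ whenever $\pi R^2<|v_0|/2$. It is displaced by $\wt\phi_1$.

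The isotopy $\psi_t=\wt\phi_1\circ\wt\phi_{1-t}^{-1}$ runs from the identity to $\wt\phi_1$, and is generated by $H_{1-t}\circ\psi_t^{-1}$. Choose a function $\beta\colon P_1\times P_2\to[0,1]$ which equals $1$ near $B$ and has compact support in $\{|(p,q)|\leq3\sqrt m\}$. On this set $r\leq3\sqrt m$. The Hamiltonian
$$K_t=(\beta H_{1-t})\circ\psi_t^{-1}$$
is compactly supported, and so extends by zero to $\R^{2k+2m}$. Its flow agrees with $\psi_t$ on $B$, and $|K_t|\leq3\sqrt m\,\max|H_{1-t}/r|$. Hofer's inequality gives $|v_0|/2\leq6\sqrt m\,h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
A basis of $\Gamma$ defines a linear surjection $\R^m\to\R^k$ which maps $\Z^m$ bijectively onto $\Gamma$. Complete it to an isomorphism $\R^m\to\R^k\times\R^{m-k}$, let $L$ be the image of $\Z^m$, and take $M=M_L$.

(1) This is Proposition \ref{prop:fluxL}.

(2) Density follows from Theorem \ref{thm:closure}(2). The subgroup is proper by Proposition \ref{prop:kernel}, as $\Gamma\neq\R^k$.

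(3) If $\Gamma$ is not discrete then $m>k$, so we may pick $v_0\neq0$ in $\R^{m-k}$. By compactness of $T^m$, there are integers $n_i\to\infty$ such that $(0,n_iv_0)\to0$ in $T^m$. The Hamiltonian diffeomorphisms $\tau_{(0,n_iv_0)}$ converge smoothly to the identity, and their norms tend to infinity by Proposition \ref{prop:hofer}.
\end{proof}

\section{Connected sums of LCS manifolds}
\label{sec:sums}

We now turn to Theorem \ref{thm:rings}. Pushing a Darboux ball around a $2$-sphere produces a Hamiltonian loop whose Hamiltonian is constant on the ball. We replace the ball by a manifold with non-trivial holonomy, over which this constant cannot be extended as a parallel section. The loop then acquires flux.

\subsection{Plugs}

\begin{dfn}
A \textbf{plug} is a compact LCS manifold $Z$ with non-trivial holonomy group, whose boundary has a neighbourhood LCS-symplectomorphic to a shell $\{1-\delta<|z|\leq1\}$ in the standard symplectic $\C^n$.
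\end{dfn}

Dilations of $\C^n$ are LCS maps. A plug can therefore be inserted in place of a Darboux ball of any radius in an LCS manifold, the flat bundles being glued by their trivialisations over the shell.

To construct plugs we need symplectic cobordisms with disconnected convex boundary. Concave and convex boundaries are meant in the strong sense: near them, the symplectic form has a Liouville vector field pointing transversely inwards and outwards respectively. We use the following results.
\begin{itemize}
\item (Etnyre--Honda \cite{EH}.) There is a Stein cobordism from any closed connected overtwisted contact $3$-manifold to any closed connected contact $3$-manifold.
\item (Borman--Eliashberg--Murphy \cite{BEM}.) Every almost contact structure on a closed manifold is homotopic to an overtwisted contact structure.
\item (Eliashberg--Murphy \cite[Theorem 1.1]{EM}.) Let $W$ be a compact connected almost symplectic cobordism of dimension $2n\geq6$ between non-empty contact manifolds, with overtwisted negative boundary. Then $W$ has the structure of a Liouville cobordism between these contact manifolds.
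\end{itemize}

\begin{lemma}\label{lem:cobordism}
For each $n\geq2$ there are a closed connected contact manifold $Y$ and a compact connected symplectic $2n$-manifold $W$ with concave boundary $Y$ and convex boundary $Y\sqcup S^{2n-1}_{\mathrm{std}}$.
\end{lemma}

\begin{proof}
Suppose first that $n=2$. We use a toric construction of the kind employed by Gay \cite{Gay}. Let $(\varrho,\vartheta)\in\R^+\times\R$ be coordinates on the universal cover of the punctured plane, and put $\mu=(\mu_1,\mu_2)=(\varrho\cos\vartheta,\varrho\sin\vartheta)$. Consider the compact connected region
$$\Sigma=\left\{-\tfrac\pi2\leq\vartheta\leq\tfrac{5\pi}2,\ \varrho\geq\tfrac12,\ |\mu-(0,1)|\leq10\right\}\setminus\{0<\vartheta<\pi,\ \mu_2>1\}.$$
Its boundary consists of three disjoint straight edges and three circular arcs. Two of the edges lie over $\mu_1=0$, and the third over $\mu_2=1$.

Give $\Sigma\times T^2$ the form $d\mu_1\wedge dz_1+d\mu_2\wedge dz_2$. Perform symplectic cuts \cite{Ler}, collapsing the $z_1$-circles over the first two edges and the $z_2$-circles over the third. We obtain a compact connected symplectic manifold $W_0$, with one boundary component for each arc.

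Near the arc $\varrho=\frac12$, the primitive $\mu_1dz_1+\mu_2dz_2$ descends to $W_0$, and its Liouville vector field points inwards. This gives a connected concave boundary $Y$. Near the other two arcs, the primitive $\mu_1dz_1+(\mu_2-1)dz_2$ descends, and its Liouville vector field points outwards. On these arcs $\mu-(0,1)=10(\cos\varphi,\sin\varphi)$, and the contact form is
$$10(\cos\varphi\,dz_1+\sin\varphi\,dz_2).$$
On one arc $\varphi$ ranges over $[-\frac\pi2,0]$. The substitution $\mu_1=\frac12|w_1|^2$, $1-\mu_2=\frac12|w_2|^2$ identifies this component with a star-shaped hypersurface of $\C^2$, so it is $S^3_{\mathrm{std}}$. On the other arc $\varphi$ ranges over $[\pi,\frac{5\pi}2]$. This component contains the disc $\{z_1=0,\ \pi\leq\varphi\leq2\pi\}$, which is tangent to the contact planes along its boundary, so it is overtwisted.

By the theorem of Etnyre and Honda, there is a Stein cobordism from the overtwisted component to $Y$. After rescaling it and inserting a piece of symplectisation, we attach it to $W_0$ and obtain $W$.

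Now suppose that $n\geq3$. The manifold $V=S^2\times S^{2n-2}$ is a hypersurface in $\R^{2n+1}$, and its Gauss map $G\colon V\to S^{2n}$ has degree $\chi(V)/2=2$. We have $TV\cong G^*TS^{2n}$. By Hopf's theorem we may homotope $G$ so that the preimage of a small disc consists of two discs, each mapped by an orientation-preserving diffeomorphism. As the discs are contractible, we may also arrange that the bundle isomorphism is $dG$ near them.

Remove these two discs from $V$. The rest is mapped to the complement of a disc in $S^{2n}$, which we identify with the unit ball of $\C^n$. Pulling back the standard structure gives an almost symplectic structure for which both boundary components are convex standard spheres. Deform it to be standard on a further interior ball, and remove that ball. This gives a connected almost symplectic cobordism from $S^{2n-1}_{\mathrm{std}}$ to $S^{2n-1}_{\mathrm{std}}\sqcup S^{2n-1}_{\mathrm{std}}$.

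Let $Y$ be $S^{2n-1}$ with an overtwisted contact structure in the standard almost contact class. After a homotopy near the boundary, we have an almost symplectic cobordism from $Y$ to $Y\sqcup S^{2n-1}_{\mathrm{std}}$. The theorem of Eliashberg and Murphy applies to it.
\end{proof}

We close up $W$ in the way that closed LCS manifolds are obtained from cobordisms in \cite{EM}.

\begin{prop}\label{prop:plug}
For each $n\geq2$ and each sufficiently large real number $\lambda$, there is a $2n$-dimensional plug with holonomy group $\lambda^\Z$.
\end{prop}

\begin{proof}
Take $W$ as in Lemma \ref{lem:cobordism}. Attach a piece of symplectisation to the spherical end, so that this end becomes a round sphere in $\C^n$. Let $\alpha$ and $f\alpha$ be the contact forms on the concave and convex copies of $Y$. For $\lambda>\max(1,\max f)$, attach to the convex copy the region $\{f\leq s\leq\lambda\}$ of the symplectisation $(\R^+\times Y,d(s\alpha))$.

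Now glue the new boundary $\{s=\lambda\}$ to the concave boundary $\{s=1\}$ by $s\mapsto s/\lambda$. This map multiplies the symplectic form by a constant, so the result is an LCS manifold. As $W$ is connected, there is a loop crossing the glued hypersurface exactly once. The holonomy group is therefore $\lambda^\Z$.
\end{proof}

\subsection{Moving a ball}

Let $X$ be a closed LCS manifold of dimension $2n$, and let $B(\epsilon)\subset\C^n$ be the closed ball of radius $\epsilon$. By a \textbf{chart} we mean a symplectic embedding of such a ball in $\wh X$ whose projection to $X$ is injective.

By Darboux's theorem with parameters and rescaling, the space of germs at $0$ of charts is weakly homotopy equivalent to the bundle $\mathrm{Fr}(\wh X)$ of symplectic frames. Every compact smooth family of germs is represented by charts on a common ball.

A smooth path $j_s$ of charts on $B(2\epsilon)$ extends to a Hamiltonian isotopy of $X$ as follows. The vector field $\partial_sj_s\circ j_s^{-1}$ on the image of $j_s$ has a unique Hamiltonian vanishing at $j_s(0)$. Multiply it by $\beta\circ j_s^{-1}$, where $\beta$ is a fixed cut-off function equal to $1$ near $B(\epsilon)$, and extend the result to an automorphic function $K_s$. Its flow $\wh f_s$ satisfies $\wh f_s\circ j_0=j_s$ on $B(\epsilon)$. This construction is smooth in any further parameters, and gives $K_s=0$ for a constant path.

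\begin{dfn}
Fix a chart $j$. For small $\epsilon$, consider the Hamiltonian loops of $X$ generated by automorphic functions $H_t$ which are equal to constants $c(t)$ on $j(B(\epsilon))$. We write $Q_\epsilon\subset\R$ for the set of the resulting numbers $\int_0^1c(t)\,dt$.
\end{dfn}

Such a loop fixes $j(B(\epsilon))$ pointwise. The formulas for the Hamiltonian of a composition and of an inverse then show that $Q_\epsilon$ is a subgroup of $\R$. Loops obtained by moving a ball have been used in the study of symplectomorphism groups of blow-ups; see K\k{e}dra \cite{Ked}. The second part of the following lemma has no symplectic counterpart.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item If $S\in\pi_2(\wh X)$ has $c_1(S)=0$, then $\wh\omega(S)\in Q_\epsilon$ for all sufficiently small $\epsilon$.
\item If $\lambda>1$ lies in the holonomy group of $X$, then $\lambda Q_\epsilon\subset Q_\epsilon$ for all sufficiently small $\epsilon$.
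\end{enumerate}
\end{lemma}

\begin{proof}
(1) The connecting map $\pi_2(\wh X)\to\pi_1(\mathrm{Sp}(2n))=\Z$ of the frame bundle is given by $c_1$, so $S$ lifts to $\mathrm{Fr}(\wh X)$. Hence, for small $\epsilon$, there is a smooth family $j_{s,t}$ of charts on $B(2\epsilon)$, with $(s,t)\in[0,1]^2$, which equals $j$ on the boundary of the square and whose centres $z(s,t)=j_{s,t}(0)$ represent $S$.

For each $t$, extend the path $s\mapsto j_{s,t}$ as above, obtaining Hamiltonians $K_{s,t}$ and flows $\wh f_{s,t}$. Then $t\mapsto\wh f_{1,t}$ is a loop, based at the identity, which fixes $j(B(\epsilon))$ pointwise. By the variation of constants formula, it is generated by the automorphic functions $H_t$ with
$$H_t\circ\wh f_{1,t}=\int_0^1(\partial_tK_{s,t})\circ\wh f_{s,t}\,ds.$$
Since the loop fixes $j(B(\epsilon))$, the function $H_t$ is constant there. Evaluating at $j(0)$, we find that its value is
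$$c(t)=\int_0^1(\partial_tK_{s,t})(z(s,t))\,ds.$$
We have $K_{s,t}(z(s,t))=0$, and the Hamiltonian vector field of $K_{s,t}$ at $z(s,t)$ is $\partial_sz$. Differentiating the first identity in $t$ gives
$$(\partial_tK_{s,t})(z(s,t))=-dK_{s,t}(\partial_tz)=\wh\omega(\partial_sz,\partial_tz).$$
Therefore $\int_0^1c(t)\,dt=\wh\omega(S)$.

(2) Let $\gamma$ be the deck transformation with $\rho(\gamma)=\lambda$. Then
$$j'(w):=\gamma\bigl(j(\lambda^{-1/2}w)\bigr)$$
is a chart. Since $\mathrm{Fr}(\wh X)$ is connected, the germs of $j$ and $j'$ are joined by a path. So there are $\epsilon_0>0$ and a Hamiltonian diffeomorphism $f$ of $X$ with $\wh f\circ j=j'$ on $B(\epsilon_0)$.

Let $\epsilon\leq\epsilon_0$, and let $\phi_t$ be a loop with $H_t=c(t)$ on $j(B(\epsilon))$. The loop $f^{-1}\phi_tf$ is generated by $H_t\circ\wh f$. For $w\in B(\epsilon)$, automorphy gives
$$H_t(\wh f(j(w)))=\lambda\,H_t(j(\lambda^{-1/2}w))=\lambda\,c(t).$$
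Thus $\lambda\int_0^1c(t)\,dt\in Q_\epsilon$.
\end{proof}

\begin{prop}\label{prop:sum}
Suppose that $n\geq2$ and that $X$ has non-trivial holonomy group. Let $M$ be obtained by replacing the image of $j(B(\epsilon))$ in $X$ by a plug $Z$. Then there is a non-zero class $\sigma_0\in H^1(M;E)$ with $Q_\epsilon\,\sigma_0\subset\Gamma_\omega$.
\end{prop}

\begin{proof}
Write $M=X'\cup Z$, where $X'$ is the complement of a slightly smaller concentric ball and $X'\cap Z$ is a shell inside the original ball. The chart trivialises $E$ over the ball. Let $H$ be a section of $E$ over $X$ which equals a constant $c$ on the ball. The form $-\nabla H$ on $X'$ extends by zero over $Z$ to a closed form $\alpha_H$ on $M$.

If $c=0$, then $H$ itself extends by zero, and $\alpha_H$ is exact. Hence $[\alpha_H]=c\,\sigma_0$ for a class $\sigma_0$ independent of $H$.

Suppose that $\alpha_H=-\nabla F$ for a section $F$ on $M$. Then $F$ is parallel on $Z$, and $F-H$ is parallel on $X'$. Both pieces are connected and have non-trivial holonomy, because removing a ball does not change $\pi_1(X)$. So $F=0$ on $Z$ and $F=H$ on $X'$. On the shell this gives $c=0$. Therefore $\sigma_0\neq0$.

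Finally, a loop as in the definition of $Q_\epsilon$ extends by the identity over $Z$ to a symplectic loop of $M$. Its flux is $[\alpha_H]$ for $H=\int_0^1H_t\,dt$, that is, $\bigl(\int_0^1c(t)\,dt\bigr)\sigma_0$.
\end{proof}

We now have all the ingredients for Theorem \ref{thm:rings}.

\begin{proof}[Proof of Theorem \ref{thm:rings}]
(1) Write $R=\Z[\lambda_1,\dots,\lambda_l]$ with $l\geq1$. Adding integers to the generators, we may assume that each $\lambda_i$ is as large as Proposition \ref{prop:plug} requires. Inside the given ball of $X_0$, choose $l+2$ disjoint Darboux balls.

Replace the first $l$ balls by plugs with holonomy groups $\lambda_i^\Z$. In the next ball, perform two symplectic blow-ups of different sizes. Call the resulting closed LCS manifold $X$, and let $j$ be a chart lifting the last ball.

The blown-up ball is simply connected, so it lifts to $\wh X$. In this lift, let $S$ be the difference of the classes of lines in the two exceptional divisors. It is a spherical class, with $c_1(S)=0$ and $a:=\wh\omega(S)\neq0$. The holonomy group of $X$ contains every $\lambda_i$.

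By Lemma \ref{lem:Q}, there is an $\epsilon>0$ such that the group $Q_\epsilon$ contains $a$ and is stable under multiplication by each $\lambda_i$. Hence $Ra\subset Q_\epsilon$. Replace the image of $j(B(\epsilon))$ by a plug, and apply Proposition \ref{prop:sum}. The class $\sigma=a\sigma_0$ has the required property.

(2) By Lemma \ref{lem:inj}, there is a loop $\ell$ in $\wh M$ on which $\sigma$ has a non-zero period $b$. If $c\sigma\in\Gamma_\omega$, then $cb$ is the area of a torus in $\wh M$, by Lemma \ref{lem:flux}.

Triangulate $M$, choose a lift of each $2$-simplex, and let $a_1,\dots,a_N$ be the areas of these lifts. Every integral $2$-cycle of $\wh M$ is homologous to an integral combination of deck translates of these lifts. Its area thus lies in the ring generated by $a_1,\dots,a_N$ and $\rho(D)$. This ring is finitely generated because the group $D$ is. Adjoining $1/b$ gives a finitely generated ring which contains every such $c$.
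\end{proof}

\section{Examples.}
\label{sec:examples}

We end with two examples in terms of ordinary differential forms. After trivialising $E$, an LCS structure is a pair $(\eta,\omega)$, with $\eta$ a closed $1$-form and $d\omega+\eta\wedge\omega=0$, and $\nabla H$ becomes $dH+H\eta$.

\subsection{A six-dimensional family.}

\begin{ex}\label{ex:six}
In Section \ref{sec:quotients}, take $k=1$ and $m=2$, so that $M_L=N_1\times T^3$. Put
$$u=z_1+\kappa z_2,\qquad v=z_2,\qquad(p,q)=(e^{2\vartheta}\cos s,\ e^{\vartheta}\sin s),$$
where $(z_1,z_2)\in\R^2/\Z^2$, $s\in\R/2\pi\Z$, and $\kappa\in\R$ is a parameter. Trivialising $E$ by $r=e^\vartheta$, we obtain $\eta=d\vartheta$ and
\begin{align*}
\omega_\kappa={}&e^{-\vartheta}(dz_1+\kappa\,dz_2)\wedge dx+e^{\vartheta}(2\cos s\,d\vartheta-\sin s\,ds)\wedge dy\\
&+(\sin s\,d\vartheta+\cos s\,ds)\wedge dz_2.
\end{align*}
By Proposition \ref{prop:fluxL}, the flux group of $\omega_\kappa$ is $\Z+\kappa\Z\subset\R$. The flux conjecture thus holds for $\omega_\kappa$ exactly when $\kappa$ is rational.

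The failure can be seen directly. The Hamiltonian $\sin s$ generates the vector field $\partial_{z_2}-\kappa\,\partial_{z_1}$. For irrational $\kappa$, its flow is dense in the torus of rotations of $(z_1,z_2)$, but only countably many rotations of $z_1$ alone are Hamiltonian.

Note also that the circle action rotating $z_2$ has flux $\kappa[dx]$. It is Hamiltonian for $\kappa=0$, and for no other value. On closed symplectic manifolds this cannot happen, by the topological rigidity of Hamiltonian loops \cite{LMP99,McD}.
\end{ex}

\subsection{The exact case.}

\begin{ex}
The hypothesis of non-exactness in Theorem \ref{thm:closure}(1) is needed. On $T^2=\R^2/\Z^2$, take $\omega=dx\wedge dy$ and $\eta=dx+\sqrt2\,dy$. All translations are LCS automorphisms. A symplectic isotopy lifts to an isotopy of $\R^2$ preserving $e^{x+\sqrt2y}\,dx\wedge dy$. So the translation by $(a,b)$ can lie in $\Symp_0(T^2)$ only if $a+\sqrt2\,b\in\Z+\sqrt2\,\Z$, and $\Symp_0(T^2)$ is not open in the group of LCS automorphisms.

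This phenomenon comes from the density of the holonomy group, and has nothing to do with flux: here $\Gamma_\omega=0$. In contrast, the manifolds of Theorem \ref{thm:explicit} have cyclic holonomy group, and on them every isotopy of LCS automorphisms is symplectic.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Ban78}
A. Banyaga.
Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique.
\emph{Comment. Math. Helv.}, 53:174--227, 1978.

\bibitem{Ban07}
A. Banyaga.
Examples of non $d_\omega$-exact locally conformal symplectic forms.
\emph{J. Geom.}, 87:1--13, 2007.

\bibitem{BEM}
M.~S. Borman, Y. Eliashberg, and E. Murphy.
Existence and classification of overtwisted contact structures in all dimensions.
\emph{Acta Math.}, 215:281--361, 2015.

\bibitem{CS}
B. Chantraine and K. Sackel.
Products of locally conformal symplectic manifolds.
arXiv preprint, January 2024.

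\bibitem{EM}
Y. Eliashberg and E. Murphy.
Making cobordisms symplectic.
\emph{J. Amer. Math. Soc.}, 36:1--29, 2023.

\bibitem{EH}
J.~B. Etnyre and K. Honda.
On symplectic cobordisms.
\emph{Math. Ann.}, 323:31--39, 2002.

\bibitem{Gay}
D.~T. Gay.
Four-dimensional symplectic cobordisms containing three-handles.
\emph{Geom. Topol.}, 10:1749--1759, 2006.

\bibitem{HR99}
S. Haller and T. Rybicki.
On the group of diffeomorphisms preserving a locally conformal symplectic structure.
\emph{Ann. Global Anal. Geom.}, 17:475--502, 1999.

\bibitem{HR00}
S. Haller and T. Rybicki.
Integrability of the Poisson algebra on a locally conformal symplectic manifold.
\emph{Rend. Circ. Mat. Palermo (2) Suppl.}, 63:89--96, 2000.

\bibitem{Hof}
H. Hofer.
Estimates for the energy of a symplectic map.
\emph{Comment. Math. Helv.}, 68:48--72, 1993.

\bibitem{Ist}
N. Istrati.
Existence criteria for special locally conformally K\"ahler metrics.
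\emph{Ann. Mat. Pura Appl.}, 198:335--353, 2019.

\bibitem{Ked}
J. K\k{e}dra.
Evaluation fibrations and topology of symplectomorphisms.
\emph{Proc. Amer. Math. Soc.}, 133:305--312, 2005.

\bibitem{LMP98}
F. Lalonde, D. McDuff, and L. Polterovich.
On the flux conjectures.
In \emph{Geometry, topology, and dynamics}, CRM Proc. Lecture Notes 15, pages 69--85. Amer. Math. Soc., 1998.

\bibitem{LMP99}
F. Lalonde, D. McDuff, and L. Polterovich.
Topological rigidity of Hamiltonian loops and quantum homology.
\emph{Invent. Math.}, 135:369--385, 1999.

\bibitem{LO}
H.~V. L\^e and Y.-G. Oh.
Deformations of coisotropic submanifolds in locally conformal symplectic manifolds.
\emph{Asian J. Math.}, 20:553--596, 2016.

\bibitem{Ler}
E. Lerman.
Symplectic cuts.
\emph{Math. Res. Lett.}, 2:247--258, 1995.

\bibitem{McD}
D. McDuff.
Quantum homology of fibrations over $S^2$.
\emph{Internat. J. Math.}, 11:665--721, 2000.

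\bibitem{MS}
D. McDuff and D. Salamon.
\emph{Introduction to symplectic topology}.
Oxford University Press, third edition, 2017.

\bibitem{Ono}
K. Ono.
Floer--Novikov cohomology and the flux conjecture.
\emph{Geom. Funct. Anal.}, 16:981--1020, 2006.

\bibitem{OS}
A. Otiman and M. Stanciu.
Darboux--Weinstein theorem for locally conformally symplectic manifolds.
\emph{J. Geom. Phys.}, 111:1--5, 2017.

\bibitem{She}
E. Shelukhin.
The Hofer norm of a contactomorphism.
\emph{J. Symplectic Geom.}, 15:1173--1208, 2017.

\bibitem{TB}
S. Tchuiaga and F. Balibuno.
Geometric properties and flux of locally conformally symplectic diffeomorphisms.
arXiv:2602.02368, 2026.

\bibitem{Ush}
M. Usher.
Observations on the Hofer distance between closed subsets.
\emph{Math. Res. Lett.}, 22:1805--1820, 2015.

\end{thebibliography}

\end{document}
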